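\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Head}[1]{\smallskip\textbf{\textit{#1}}~}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The Galois Complexity of Entanglement:\\
Why the Relative Entropy of Entanglement of Two Qubits Has No Closed Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
The relative entropy of entanglement is evaluated by numerical optimization even for two qubits, and finding a closed formula in this case is a long-standing open problem of Eisert. We settle it in the negative. On no open set of entangled states can this quantity be written with finitely many arithmetic operations, case distinctions, roots of polynomials, solutions of linear differential equations, and arbitrary analytic functions of at most eight variables. The number eight is optimal. The proof studies the conjugates of the closest separable state over the fields that a computation generates.
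\end{abstract}

\section{Introduction}
A standard way to quantify the entanglement of a quantum state $\rho$ is to measure how well it can be distinguished from the unentangled, or separable, states. This gives the \emph{relative entropy of entanglement}~\cite{VPRK,VP},
\[
E_R(\rho)=\min_{\sigma\text{ separable}}\ \tr\rho\,(\log\rho-\log\sigma).
\]
The smallest system in which entanglement occurs consists of two qubits. Its states are $4\times4$ matrices, separability has a simple test~\cite{Peres,HHH}, and another basic measure, the entanglement of formation, is given by an explicit formula of Wootters~\cite{Wootters}. Eisert asked for a closed formula for $E_R$ on two qubits; this is Problem~8 in the list of open problems in quantum information theory edited by Kr\"uger and Werner~\cite{KW}. More than twenty years later, the general methods for evaluating $E_R$ remain numerical~\cite{ZFG,FF}.

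A negative answer needs a generous definition of ``closed formula.'' Excluding radicals would say little, because logarithms already appear in the entropy. Excluding elementary functions would leave room for Lambert's $W$ function, a hypergeometric function, or a function invented for the purpose.

In this paper, we exclude all of these at once. We allow roots of polynomials of any degree, solutions of linear differential systems in any number of variables, and \emph{every} analytic function of at most eight variables. We show that no finite combination of these operations gives $E_R$ on any nonempty open set of entangled two-qubit states. On the other hand, local changes of basis reduce the fifteen parameters of a state to nine, so one function of nine variables is enough. Thus, removing the evident symmetry is the only possible reduction in the number of variables.

Our model of computation extends one of Bannister, Devanny, Eppstein, and Goodrich~\cite{BDEG}, who proved that several kinds of graph drawing have no exact symbolic solution. They turn a computation into a tower of fields, use the Galois conjugates of the solution to find an obstruction that no step of the tower can remove, and certify the obstruction by reducing modulo primes. We carry out the first step for a transcendental extension, and the other two have loose analogues in our proof. Here the solution has infinitely many conjugates, and we control them with Ax's theorem on the exponential function~\cite{Ax}. The prime by which we reduce is the irreducible polynomial that separates the entangled states from the separable ones.

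\Head{Related Work.}
Formulas for $E_R$ are known on families with empty interior, such as the pure states and the Bell-diagonal states~\cite{VPRK,VP}. The closest earlier work is by Ishizaka~\cite{Ishizaka} and Miranowicz and Ishizaka~\cite{MI}, who solved the inverse problem of describing all states with a given closest separable state. Their formula, extended to all dimensions by Friedland and Gour~\cite{FG}, is our starting point. Miranowicz and Ishizaka gave evidence that it can be inverted only in special cases; see also~\cite{KHJP}. We know of no earlier proof that excludes even an elementary formula. Computing $E_R$ is NP-hard when the dimension grows~\cite{Huang}, but this has no bearing on a fixed dimension. Kalra and Kocharovsky~\cite{KK} recently used Galois theory to exclude a formula in radicals for a different, algebraic, quantum resource measure.

Proofs that a transcendental equation has no elementary solution go back to Liouville; Rosenlicht~\cite{Rosenlicht} gives an algebraic treatment. Counting the variables in a superposition goes back to Hilbert's thirteenth problem. Ostrowski~\cite{Ostrowski} showed that $\sum_n x^n/n^s$ is not a superposition of algebraic functions and analytic functions of one variable, because it satisfies no algebraic differential equation. That method does not apply to $E_R$, which does satisfy such equations. Some regularity assumption is needed in any result of this kind, since every continuous function on a cube is a superposition of addition and continuous functions of one variable~\cite{Kolmogorov}.

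\section{Preliminaries}

\Head{Models of computation.}
We enlarge the root computation trees of~\cite{BDEG}. An \emph{analytic computation tree of arity $r$}, for $r\ge1$, takes a point of $\R^n$ as input. Each node branches on the sign of a real value computed earlier, or computes a complex number from earlier values in one of the following ways.
\begin{itemize}
\item An \emph{arithmetic node} performs a field operation or a complex conjugation, or introduces an arbitrary constant.
\item A \emph{root node} returns a root of a nonzero polynomial of any degree whose coefficients are earlier values.
\item A \emph{linear node} evaluates a fixed holomorphic vector function $g(u)$, of any number of variables, that satisfies $\partial g/\partial u_i=A_i(u)g$ for every $i$. The $A_i$ are matrices of rational functions without poles in the domain of $g$.
\item A \emph{special node} evaluates a fixed holomorphic function on an open subset of $\C^r$. This function is arbitrary and may differ from node to node.
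\end{itemize}
Real analytic functions extend holomorphically, so special nodes include them. We allow countably many nodes, so that programs with loops are covered. A tree \emph{computes} $f$ on a set $U$ if, for each input in $U$ and some choice of the roots, it reaches a leaf and outputs the value of $f$. Wootters's formula, for example, is a tree of arity one.

\Head{Differential fields.}
The complex-valued real analytic functions on an open ball in $\R^n$ have a field of fractions. We work with its subfields, which are unchanged up to isomorphism when the ball shrinks. A subfield is \emph{differential} if it is closed under the partial derivatives $\partial_1,\dots,\partial_n$. Let $F$ be the field of rational functions. An \emph{$r$-tower} is a chain of differential fields $F=M_0\subseteq\dots\subseteq M_s$ in which each step has one of three types:
\begin{enumerate}
\item[(i)] $M_{j+1}$ is algebraic over $M_j$;
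\item[(ii)] $M_{j+1}=M_j(c)$ for a vector $c$ with $\partial_ic=A_ic$, where $A_1,\dots,A_n$ are matrices over $M_j$;
\item[(iii)] $M_{j+1}$ is generated over $M_j$ by the functions $(\partial^\alpha g)(u_1,\dots,u_r)$, where $g$ is holomorphic, $u_1,\dots,u_r\in M_j$, and $\alpha$ ranges over all multi-indices.
\end{enumerate}

\begin{lemma}\label{lem:tower}
If a tree of arity $r$ computes a continuous function $f$ on a nonempty open set $U$, then on some ball in $U$ the function $f$ belongs to the last field of an $r$-tower.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:tower}.
\end{proof}

\Head{Field theory.}
All fields have characteristic zero, and $\td(L/M)$ denotes transcendence degree. A derivation may be prescribed arbitrarily on new indeterminates, and it extends uniquely to algebraic extensions. We use two published results.

\begin{lemma}[\cite{Lang}, Chapter VIII, \S4]\label{lem:disjoint}
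Let $K$ and $M$ be extensions of $F_1$ inside a common field. Suppose that $F_1$ is algebraically closed in $K$ and that $\td(KM/M)=\td(K/F_1)<\infty$. Then elements of $K$ that are linearly independent over $F_1$ remain so over $M$.
\end{lemma}

\begin{lemma}[Ax~\cite{Ax}, Theorem 3]\label{lem:ax}
Let $\DD$ be a set of derivations of a field $\Omega$, with common kernel $C$. Let $y_1,\dots,y_N\in\Omega$ and $z_1,\dots,z_N\in\Omega\setminus\{0\}$ satisfy $Dz_i=z_iDy_i$ for all $D\in\DD$. If no nontrivial integer combination of the $y_i$ lies in $C$, then $\td(C(y,z)/C)\ge N+1$.
\end{lemma}

\Head{Entanglement.}
A two-qubit \emph{state} is a positive semidefinite matrix $\rho$ of trace one on $\C^2\otimes\C^2$. We describe it by real affine coordinates $\rho_1,\dots,\rho_{15}$. It is \emph{separable} if it is a convex combination of tensor products of one-qubit states, and \emph{entangled} otherwise. The \emph{partial transpose} is defined by $(\sigma^\Gamma)_{ij,kl}=\sigma_{il,kj}$, and a two-qubit state $\sigma$ is separable exactly when $\sigma^\Gamma$ is positive semidefinite~\cite{Peres,HHH}. Put
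\[
\delta(\sigma)=\det\sigma^\Gamma,\qquad W=W(\sigma)=(\adj\sigma^\Gamma)^\Gamma,
\]
where $\adj$ is the adjugate. The derivative of $\delta$ at $\sigma$ is $H\mapsto\tr(WH)$. The determinant is an irreducible form, so $\delta$ is irreducible on the affine space of complex matrices of trace one. We write $X$ for its zero set there, an irreducible variety of dimension~$14$.

For positive definite $\sigma$, let $T_\sigma$ be the inverse of the derivative of the matrix logarithm at $\sigma$. If $\sigma$ has distinct eigenvalues $\lambda_i$, with spectral projections $P_i$, then
\begin{equation}\label{eq:T}
T_\sigma(H)=\sum_i\lambda_iP_iHP_i+\sum_{i\ne j}\frac{\lambda_i-\lambda_j}{\log\lambda_i-\log\lambda_j}\,P_iHP_j .
\end{equation}
Equation~\eqref{eq:inverse} below is the inverse formula of~\cite{Ishizaka,MI}, and the uniqueness statement is in~\cite{FG}. Appendix~\ref{app:opt} proves the whole lemma.

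\begin{lemma}\label{lem:opt}
For a positive definite entangled state $\rho$, the minimum defining $E_R(\rho)$ is attained at a unique state $\sigma$. This state is positive definite, it is a smooth point of $X$, and for a unique real $x$ we have
\begin{equation}\label{eq:inverse}
\rho=\sigma-x\,T_\sigma(W).
\end{equation}
The map $\rho\mapsto(\sigma,x)$ is a local analytic diffeomorphism to $X(\R)\times\R$. The function $\rho\mapsto\tr(\rho\log\rho)-E_R(\rho)$ is analytic, with derivative $H\mapsto\tr(H\log\sigma)$.
\end{lemma}

\section{Impossibility Results for Exponential Equations}\label{sec:general}
This section gives a general criterion for functions defined implicitly by equations in $y_1,\dots,y_k$ and $e^{y_1},\dots,e^{y_k}$. For $m\in\Z^k$ we write $m\cdot y=\sum m_iy_i$.

\Head{Independent conjugates.}
Suppose that one step of a computation makes progress toward the solution, in the sense of lowering its transcendence degree. Then the conjugate steps make the same progress toward all the conjugate solutions. With enough conjugates, Ax's theorem forces a linear relation among them. Passing to independent conjugates is a familiar device in the model theory of differential fields.

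\begin{lemma}\label{lem:conj}
Let $L$ be a finitely generated extension of $M$, and let $\DD$ be a set of derivations of $L$ that preserve $M$. Let $y_1,\dots,y_k\in L$, $z_1,\dots,z_k\in L\setminus\{0\}$, and $c\in L^e$ satisfy
\[
Dz_i=z_iDy_i\quad\text{and}\quad Dc=A_Dc\qquad(D\in\DD),
\]
where each $A_D$ is a matrix over $M$. If $\td(L/M(c))<k$, then there is a nonzero $m\in\Z^k$ such that $D(m\cdot y)$ is algebraic over $M$ for every $D\in\DD$.
\end{lemma}

\begin{proof}
Let $b$ be a transcendence basis of $L$ over $M(c)$; it has at most $k-1$ elements. Choose $a_1,\dots,a_d\in M$ so that every $y_i$ and $z_i$ is algebraic over $\Q(a,b,c)$, and fix $N>d+e^2$.

Let $t$ be a transcendence basis of $L$ over $M$. Take $N$ independent copies $t^{(1)},\dots,t^{(N)}$ of this tuple, and let $\Omega$ be an algebraic closure of $M(t^{(1)},\dots,t^{(N)})$. There are embeddings $\tau_j:L\to\Omega$ that fix $M$ and send $t$ to $t^{(j)}$. Extend each $D\in\DD$ from $M$ to $\Omega$ by setting $Dt^{(j)}=\tau_j(Dt)$. Then $D\tau_j=\tau_jD$ holds on $M(t)$, and hence on $L$. Let $C\subseteq\Omega$ be the common kernel of the extended derivations.

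Every $\tau_jc$ solves the system $Dv=A_Dv$, $D\in\DD$. The solutions in $\Omega^e$ form a $C$-vector space of dimension at most $e$. Indeed, differentiating a minimal $\Omega$-linear relation among solutions, scaled to have one coefficient equal to $1$, shows that its coefficients lie in $C$. Therefore the entries of all the $\tau_jc$ have transcendence degree at most $e^2$ over $C$. It follows that all the $\tau_jy_i$ and $\tau_jz_i$ together have transcendence degree at most
\[
d+e^2+N(k-1)<Nk
\]
over $C$. By Lemma~\ref{lem:ax}, there are $m^{(1)},\dots,m^{(N)}\in\Z^k$, not all zero, with $\sum_j\tau_j(m^{(j)}\cdot y)\in C$. Say $m=m^{(1)}\ne0$. For every $D\in\DD$,
\[
\tau_1D(m\cdot y)=-\sum_{j>1}\tau_jD(m^{(j)}\cdot y).
\]
The left side is algebraic over $M(t^{(1)})$, and the right side is algebraic over $M(t^{(2)},\dots,t^{(N)})$. The copies are independent, so both sides are algebraic over $M$. Hence so is $D(m\cdot y)$.
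\end{proof}

\Head{A lower bound on arity.}
We now apply the lemma at each step of a tower.

\begin{theorem}\label{thm:criterion}
Let $K$ be a differential field of functions on a ball that is finitely generated over $F$, has $\td(K/F)=k$, and contains $y_1,\dots,y_k$ and $e^{y_1},\dots,e^{y_k}$. Let $F_1$ be the algebraic closure of $F$ in $K$. Suppose that, for every nonzero $m\in\Z^k$, the elements
\begin{equation}\label{eq:span}
1,\ \partial_1(m\cdot y),\ \dots,\ \partial_n(m\cdot y)
\end{equation}
span a space of dimension greater than $r+1$ over $F_1$. Then every element of $K$ that is algebraic over the last field of an $r$-tower lies in $F_1$.
\end{theorem}

\begin{proof}
We show by induction that $\td(KM_j/M_j)=k$ for every field $M_j$ of the tower. This suffices, because an element of $K\setminus F_1$ belongs to a transcendence basis of $K/F$, and that basis then stays algebraically independent over $M_j$.

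The claim holds for $M_0=F$ and is preserved by steps of type (i). Suppose it holds for $M=M_j$ and fails after a step of another type. For type (ii), let $c$ be the adjoined vector, and let $\DD$ consist of all vector fields $\sum a_i\partial_i$ with $a_i\in M$. For type (iii), finitely many of the new generators already lower the transcendence degree. Let $c$ be the tuple of these, and let $\DD$ consist of the vector fields over $M$ that annihilate $u_1,\dots,u_r$. By the chain rule, $Dc=0$ for these vector fields. In both cases $\dim_M\DD\ge n-r$, since $M$ is differential.

Lemma~\ref{lem:conj} applies to $L=KM(c)$. It gives $m\ne0$ such that $D(m\cdot y)$ lies in the algebraic closure $\overline M$ for all $D\in\DD$. Thus the elements~\eqref{eq:span} satisfy $n-r$ independent linear relations over $\overline M$, and span a space of dimension at most $r+1$ over $\overline M$. By the induction hypothesis, Lemma~\ref{lem:disjoint} applies to $K$ and $\overline M$. So the same bound holds over $F_1$, a contradiction.
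\end{proof}

\section{Impossibility Results for Two Qubits}\label{sec:qubits}

\Head{The field of the closest separable state.}
Let $\widetilde X$ be the variety of tuples $(\sigma,\lambda_1,\dots,\lambda_4)$ in which $\sigma\in X$ has four distinct eigenvalues $\lambda_i$. The spectral projections $P_i$ are regular functions on $\widetilde X$, and so are
\[
w_i=\tr(P_iW),\qquad w_{ij}=\tr(P_iWP_jW)\quad(i\ne j).
\]
For Hermitian $\sigma$, these are the diagonal entries and the squared moduli of the off-diagonal entries of $W$ in an eigenbasis of $\sigma$. Appendix~\ref{app:generic} proves the next lemma by a calculation with an explicit family of matrices.

\begin{lemma}\label{lem:generic}
The variety $\widetilde X$ is nonempty, and the following hold on each of its irreducible components.
\begin{enumerate}
\item[(a)] No $w_{ij}$ is identically zero. The three ratios $\lambda_i/\lambda_4$ with $i<4$, and the five ratios $w_{ij}/w_{12}$ with $i<j$ and $(i,j)\ne(1,2)$, are eight algebraically independent functions.
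\item[(b)] If $m\in\Z^4$ is nonzero and $\sum m_i=0$, then $\sum m_iw_i$ is not identically zero.
\end{enumerate}
\end{lemma}

Take any ball of positive definite entangled states, and regard $\sigma$ and $x$ as functions on it. By Lemma~\ref{lem:opt}, the values of $\sigma$ are Zariski dense in $X$. After shrinking the ball and renumbering coordinates, we may assume that $\sigma$ has distinct eigenvalues and that $\sigma_1,\dots,\sigma_{14},x$ are analytic coordinates on the ball. Define
\[
\ell_i=\log(\lambda_i/\lambda_4),\qquad
\Lambda=\C(\sigma,\lambda_1,\dots,\lambda_4),\qquad
K=\Lambda(\ell_1,\ell_2,\ell_3,x),
\]
and write $\ell_{ij}=\ell_i-\ell_j$, with $\ell_4=0$. Then $\Lambda$ is the function field of a component of $\widetilde X$, and $x$ is transcendental over it.

The functions $\ell_1,\ell_2,\ell_3$ are algebraically independent over $\Lambda(x)$. To see this, use Lemma~\ref{lem:generic}(a) to extend the three ratios $\lambda_i/\lambda_4$ to a transcendence basis of $\Lambda(x)$. This basis is a coordinate system near a general point. The logarithms of three coordinates are algebraically independent over the rational functions, since analytic continuation shifts them by arbitrary elements of $2\pi\sqrt{-1}\,\Z^3$.

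Hence $\td(K/\C)=18$. By \eqref{eq:T} and~\eqref{eq:inverse}, $K$ contains $F=\C(\rho)$, so
\[
\td(K/F)=3.
\]
The field $K$ is closed under $\partial/\partial\sigma_1,\dots,\partial/\partial\sigma_{14},\partial/\partial x$. The Jacobian matrix of $\rho$ in these coordinates is invertible over $K$, so $K$ is also closed under the derivatives $\partial_i=\partial/\partial\rho_i$. Finally, $K$ contains $\ell_i$ and $e^{\ell_i}$. We are therefore in the setting of Theorem~\ref{thm:criterion}, with $n=15$, $k=3$, and $y=\ell$. As there, let $F_1$ be the algebraic closure of $F$ in $K$.

\Head{Reduction modulo the boundary.}
It remains to bound the number of linear relations among the elements~\eqref{eq:span}. We reduce these relations modulo $\delta(\rho)$, which amounts to letting $\rho$ approach the separable states.

\begin{lemma}\label{lem:six}
Let $m\in\Z^3$ be nonzero. The vector fields $D=\sum a_i\partial_i$ with all $a_i\in F_1$ and $D(m\cdot\ell)\in F_1$ form a space $V$ of dimension at most six over $F_1$.
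\end{lemma}

\begin{proof}
Embed $K$ in the field of formal Laurent series $\Lambda(\ell)((x))$. Let $\OO$ be its ring of power series, and write $\bar g$ for the constant term of $g\in\OO$. Equation~\eqref{eq:inverse} gives $\bar\rho=\sigma$ and
\[
\eps:=\delta(\rho)=-qx+O(x^2),
\]
where, by \eqref{eq:T},
\begin{equation}\label{eq:q}
q=\tr(WT_\sigma(W))=\sum_i\lambda_iw_i^2+\sum_{i<j}\frac{c_{ij}}{\ell_{ij}},
\qquad c_{ij}=2(\lambda_i-\lambda_j)w_{ij}.
\end{equation}
Every $c_{ij}$ is a nonzero element of $\Lambda$. In particular $q\notin\Lambda$, and $\eps/x$ is a unit of $\OO$.

\smallskip\noindent\emph{Step 1: if $g\in\OO$ is algebraic over $F$, then $\bar g\in\Lambda$.}
There is a relation $\sum p_i(\rho)g^i=0$ with polynomials $p_i$ not all divisible by $\delta$. Its constant term $\sum p_i(\sigma)\bar g^i=0$ is a nontrivial relation over $\Lambda$. Since $\Lambda$ is algebraically closed in $\Lambda(\ell)$, the claim follows.

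\smallskip\noindent\emph{Step 2: reducing vector fields.}
Call a derivation \emph{integral} if it is an $\OO$-linear combination of
\[
\partial/\partial\sigma_1,\ \dots,\ \partial/\partial\sigma_{14},\ x\,\partial/\partial x,
\]
acting term by term on series. An integral derivation $D$ preserves $\OO$ and $x\OO$, so it induces the derivation $\bar D=\sum_{i\le14}\overline{D\rho_i}\;\partial/\partial\sigma_i$ of $\Lambda(\ell)$. Put
\[
\kappa(D)=(D\rho_1,\dots,D\rho_{14},D\eps/\eps).
\]
The values of $\kappa$ on the fifteen derivations displayed above form a matrix over $\OO$. Modulo $x$ it is triangular with ones on the diagonal, so it is invertible over $\OO$. Thus $\kappa$ is injective on $V$, and $D\in V$ is integral exactly when $\kappa(D)\in\OO^{15}$.

Write a basis of $\kappa(V)\subseteq F_1^{15}$ as the rows of a matrix. Choose a maximal square submatrix whose determinant has the least order in $x$, and multiply on the left by its inverse. By Cramer's rule the result has entries in $\OO\cap F_1$, and it contains an identity submatrix. By Step~1, we have found a basis of $V$ consisting of integral derivations $D$ whose reductions $\overline{\kappa(D)}$ are linearly independent vectors in $\Lambda^{15}$. We view such a vector as a pair $(\bar D,\gamma)$, where $\bar D$ is a derivation of $\Lambda$ over $\C$ and $\gamma=\overline{D\eps/\eps}\in\Lambda$. The action of $\bar D$ on the logarithms is given by
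\[
d_{ij}:=\bar D\ell_{ij}=\bar D\lambda_i/\lambda_i-\bar D\lambda_j/\lambda_j\in\Lambda.
\]

\smallskip\noindent\emph{Step 3: the reduced equation.}
Let $D\in V$ be integral. Put $m_4=-m_1-m_2-m_3$ and $w=\sum_{i\le4}m_iw_i$, which is nonzero by Lemma~\ref{lem:generic}(b). By Hensel's lemma, $\rho$ has eigenvalues $\nu_i\in\OO$ with $\bar\nu_i=\lambda_i$. They are algebraic over $F$, and first-order perturbation of~\eqref{eq:inverse} gives $\nu_i=\lambda_i(1-w_ix+O(x^2))$. Consider the power series
\[
h=\sum_{i\le4}m_i\log(\lambda_i/\nu_i)=wx+O(x^2).
\]
Its derivative $Dh=D(m\cdot\ell)-\sum m_iD\nu_i/\nu_i$ is algebraic over $F$. Write $h=-\eps g$, so that $g\in\OO$ and $\bar g=w/q$. Then $-Dh/\eps=(D\eps/\eps)g+Dg$ lies in $\OO$ and is algebraic over $F$. Step~1 gives
\begin{equation}\label{eq:reduced}
\gamma\,\frac wq+\bar D\Bigl(\frac wq\Bigr)\in\Lambda .
\end{equation}
The pairs $(\bar D,\gamma)$ satisfying~\eqref{eq:reduced} form a vector space over $\Lambda$. By Step~2, it suffices to show that its dimension is at most six.

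\smallskip\noindent\emph{Step 4: comparing poles.}
Multiplying~\eqref{eq:reduced} by $q^2/w$ shows that $\bar Dq=\alpha q+\beta q^2$ for some $\alpha,\beta\in\Lambda$. We separate this identity into parts that are homogeneous in the indeterminates $\ell_1,\ell_2,\ell_3$. By~\eqref{eq:q}, the part of degree $-2$ is
\[
-\sum_{i<j}\frac{c_{ij}d_{ij}}{\ell_{ij}^2}=\beta\Bigl(\sum_{i<j}\frac{c_{ij}}{\ell_{ij}}\Bigr)^2 .
\]
The double pole along $\ell_{ij}=0$ gives $d_{ij}=-\beta c_{ij}$. The squared terms therefore cancel, and the cross terms on the right sum to zero. Multiply their sum by $\ell_{12}\ell_{34}$ and restrict to the line $\ell_{12}=\ell_{34}=0$, on which the other four $\ell_{ij}$ do not vanish identically. This leaves $2\beta c_{12}c_{34}=0$. Hence $\beta=0$ and every $d_{ij}=0$. Since $\sum\lambda_i=1$, we get $\bar D\lambda_i=0$ for all $i$.

The part of degree $-1$ now reads $\sum_{i<j}(\bar Dc_{ij}-\alpha c_{ij})/\ell_{ij}=0$. The six poles are distinct, so $\bar Dc_{ij}=\alpha c_{ij}$, and hence $\bar Dw_{ij}=\alpha w_{ij}$. Thus $\bar D$ annihilates all eight functions in Lemma~\ref{lem:generic}(a), which confines it to a space of dimension $14-8=6$. Finally, $\bar D$ determines $\gamma$: if $\bar D=0$, then \eqref{eq:reduced} forces $\gamma=0$, because $w/q\notin\Lambda$.
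\end{proof}

\Head{Trees of arity eight.}
We can now answer Eisert's question.

\begin{theorem}\label{thm:main}
No analytic computation tree of arity eight computes $E_R$ on a nonempty open set of entangled two-qubit states.
\end{theorem}

\begin{proof}
Suppose that one does. Positive definite states are dense, so by Lemma~\ref{lem:tower} there is a ball of positive definite entangled states on which $E_R$ lies in an $8$-tower. Shrink the ball so that $K$ is defined as above and $\rho$ has distinct eigenvalues. Extend the tower by these eigenvalues and their logarithms. Its last field $M$ then contains $\tr(\rho\log\rho)-E_R(\rho)$ and the partial derivatives of this function. By Lemma~\ref{lem:opt}, $M$ contains the entries of the traceless part of $\log\sigma$. The function $\ell_1$ is a difference of two eigenvalues of that matrix, so it is algebraic over $M$.

By Lemma~\ref{lem:six}, for every nonzero $m$ the elements~\eqref{eq:span} span a space of dimension at least $1+(15-6)=10$ over $F_1$. Theorem~\ref{thm:criterion} therefore applies with $r=8$, and gives $\ell_1\in F_1$. But then every $\partial_i\ell_1$ lies in $F_1$, which contradicts Lemma~\ref{lem:six} for $m=(1,0,0)$.
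\end{proof}

\begin{corollary}
No tree of arity eight computes the closest separable state on a nonempty open set of entangled two-qubit states. No such tree computes $E_R$ on all states of $\C^a\otimes\C^b$, for any $a,b\ge2$.
\end{corollary}

\begin{proof}
Given $\rho$ and $\sigma$, roots and logarithms suffice to compute $E_R(\rho)$. For the second statement, $E_R$ is unchanged when each qubit is embedded isometrically in a larger space, because it cannot increase under local operations~\cite{VP} and the embedding can be undone locally.
\end{proof}

\Head{Trees of arity nine.}
Symmetry alone gives a matching upper bound.

\begin{theorem}
A tree of arity nine computes $E_R$ on all positive definite two-qubit states.
\end{theorem}

\begin{proof}
If $\rho^\Gamma$ is positive semidefinite, output $0$. Otherwise use the Pauli matrices $S_1,S_2,S_3$ to write
\[
4\rho=I\otimes I+\sum_i a_iS_i\otimes I+\sum_jb_jI\otimes S_j+\sum_{i,j}t_{ij}S_i\otimes S_j .
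\]
Local unitary changes of basis preserve $E_R$ and act on $(a,b,t)$ by arbitrary pairs of rotations of $\R^3$. A signed singular value decomposition, which needs only arithmetic, roots, and sign tests, makes $t$ diagonal. Nine real parameters remain. By Lemma~\ref{lem:opt}, $E_R$ is an analytic function of them on the open set corresponding to positive definite entangled states, so one special node completes the computation.
\end{proof}

\section{Conclusion}
The relative entropy of entanglement of two qubits has no closed formula, even locally, and the least arity of a tree that computes it on an open set of entangled states is exactly nine. An exact representation by a series, an integral, or an optimization is not excluded, but it cannot be broken into analytic special functions of fewer variables.

Our results concern $E_R$ as a function. Whether its value at a particular rational state can be written with exponentials and logarithms is a question in transcendental number theory that we leave open. It would also be interesting to find the least arity for larger systems, and to apply Theorem~\ref{thm:criterion} to other entropic optimization problems, such as quantum discord and the Holevo capacity of a qubit channel.

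\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:tower}}\label{app:tower}
We must place a continuous function $f$, computed on $U$ by a tree of arity $r$, in an $r$-tower on some ball.

\begin{proof}
We may assume that $U$ is a ball. Fix a successful run for each input. There are countably many leaves, so by Baire's theorem the set $S$ of inputs reaching some one leaf is nonmeager. We follow the path to this leaf, shrinking the ball and $S$ as we go. We maintain that $S$ is nonmeager, and that each value computed so far agrees on $S$ with an analytic function in the last field $M$ of an $r$-tower, where $M$ is closed under complex conjugation.

Tests, constants, ring operations, and conjugation need no change. At any other node, all but a meager part of $S$ is covered by countably many balls, on each of which the possible results are given by finitely many analytic functions. For a division, a linear node, or a special node, this holds because the operation is defined on an open set containing $S$. For a root node, the polynomial has analytic coefficients that are not all identically zero. Its squarefree part over $M$ has the same roots as the polynomial, all simple, outside a proper analytic subset, and there the implicit function theorem applies.

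One of these balls and one of these functions account for a nonmeager part of $S$, and we pass to them. A quotient already lies in $M$. The result of a root, linear, or special node is adjoined by a step of type (i), (ii), or (iii), respectively, and the chain rule shows that the new field is differential. We then take the complex conjugate step as well, which has the same type.

At the leaf, $f$ agrees with an analytic function in $M$ on a nonmeager set. The closure of that set contains a ball, on which the two functions agree by continuity.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:opt}}\label{app:opt}
Here $\rho$ is positive definite and entangled, and we maximize $\psi(\sigma)=\tr(\rho\log\sigma)$ over the compact convex set of separable states.

\begin{proof}
The function $\psi$ tends to $-\infty$ at singular states, so the maximum is attained at a positive definite $\sigma$. With $R_s=(\sigma+sI)^{-1}$, the second derivative of $\psi$ in a Hermitian direction $H\ne0$ is
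\[
-2\int_0^\infty\tr(\rho R_sHR_sHR_s)\,ds<0.
\]
So the maximizer is unique. The maximizer over all states is $\rho$, which is not separable, so $\sigma^\Gamma$ is singular. Its kernel contains no nonzero product vector, because
\[
\langle e\otimes f,\sigma^\Gamma(e\otimes f)\rangle=\langle e\otimes\bar f,\sigma(e\otimes\bar f)\rangle>0 .
\]
Every two-dimensional subspace of $\C^2\otimes\C^2$ contains such a vector, so $\sigma^\Gamma$ has rank three. Thus $W\ne0$. Since $\tr(\sigma W)=4\delta(\sigma)=0$, the matrix $W$ is not a multiple of $I$, and $X$ is smooth at $\sigma$.

Near $\sigma$, separability is the condition $\delta\ge0$. The gradient of $\psi$ is $T_\sigma^{-1}(\rho)$, so the Lagrange condition is $T_\sigma^{-1}(\rho)+xW=\mu I$ with $x\ge0$. The map $T_\sigma$ is self-adjoint and $T_\sigma(I)=\sigma$, so taking the trace against $\sigma$ gives $\mu=1$. Applying $T_\sigma$ gives~\eqref{eq:inverse}, and $x>0$ because $\rho\ne\sigma$.

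For analyticity, express the constraint by the least eigenvalue of $\sigma^\Gamma$. This function is concave, it is analytic near $\sigma$, and its gradient at $\sigma$ is a positive multiple of $W$. The multiplier is positive, so the Lagrangian has a negative definite Hessian. The implicit function theorem now solves the Lagrange equations analytically in $\rho$, and by concavity these solutions are the maximizers. The map $\rho\mapsto(\sigma,x)$ joins two manifolds of dimension $15$ and has the analytic left inverse~\eqref{eq:inverse}. Hence it is a local analytic diffeomorphism.

Finally, $G(\rho)=\tr(\rho\log\rho)-E_R(\rho)=\tr(\rho\log\sigma(\rho))$ is analytic. It satisfies $G(\rho')\ge\tr(\rho'\log\sigma(\rho))$ with equality at $\rho'=\rho$, which gives the stated derivative.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generic}}\label{app:generic}
We must prove two independence statements about the functions $\lambda_i$, $w_i$, and $w_{ij}$ on each component of $\widetilde X$.

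\begin{proof}
Because $X$ is irreducible, relabeling the eigenvalues permutes the components of $\widetilde X$ transitively. Both statements are invariant under relabeling, so each need only be checked on one component.

Use the orthonormal basis
\[
e_1=|00\rangle,\quad e_2=|11\rangle,\quad e_3=\frac{|01\rangle+|10\rangle}{\sqrt2},\quad e_4=\frac{|01\rangle-|10\rangle}{\sqrt2}.
\]
For real $a,b,s,p,t$ and complex $u,v$, consider
\[
\sigma=\begin{pmatrix}
b^2&s&bu&bv\\
s&a^2&-a\bar u&-a\bar v\\
b\bar u&-au&p-ab&t\\
b\bar v&-av&t&p+ab
\end{pmatrix}.
\]
We take $a>b>0$, $|s|<ab$, $p$ large, and $t,u,v$ small. Then $\sigma$ is positive definite with distinct eigenvalues. Direct multiplication shows that $\sigma^\Gamma$ annihilates $\phi=ae_1+be_2$. When $u=v=0$, the matrix $\sigma^\Gamma$ splits in the standard basis into the blocks
\[
\begin{pmatrix}b^2&-ab\\-ab&a^2\end{pmatrix}
\quad\text{and}\quad
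\begin{pmatrix}p+t&s\\s&p-t\end{pmatrix}.
\]
So $\sigma^\Gamma$ has rank three in our range of parameters, and $W$ is a nonzero multiple of
\[
(\phi\phi^*)^\Gamma=\diag(a^2,\ b^2,\ ab,\ -ab).
\]
In particular, $\sigma/\tr\sigma$ gives a point of $\widetilde X$. Rescaling $\sigma$ or $W$ changes neither the ratios in (a) nor the vanishing in (b). We therefore calculate with $\sigma$ as displayed, and with $W$ equal to this diagonal matrix.

For (b), take $s=t=u=v=0$ and let $a/b$ be transcendental. Then $\sum m_iw_i=m_1a^2+m_2b^2+(m_3-m_4)ab$. If this is zero, then $m_1=m_2=0$ and $m_3=m_4$. Together with $\sum m_i=0$, this gives $m=0$.

For (a), take $s\ne0$. Let $\lambda_1,\lambda_2$ be the eigenvalues that come from the upper left $2\times2$ block, which we call $Y$. It suffices to show that the nine functions
\[
\lambda_1,\ \lambda_2,\ \lambda_3,\ \lambda_4,\ \frac{w_{34}}{w_{12}};\qquad
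\frac{w_{13}}{w_{12}},\ \frac{w_{23}}{w_{12}},\ \frac{w_{14}}{w_{12}},\ \frac{w_{24}}{w_{12}}
\]
are defined and have nonzero Jacobian somewhere, with respect to the nine real parameters $\xi=(a,b,s,p,t)$ and $\eta=(u,v)\in\R^4$.

\smallskip\noindent\emph{The first five functions.}
At $\eta=0$, diagonalizing the two blocks gives
\[
w_{12}=\frac{(a^2-b^2)^2s^2}{(\lambda_1-\lambda_2)^2}\ne0,\qquad
w_{34}=\frac{4a^2b^2t^2}{(\lambda_3-\lambda_4)^2}.
\]
Put $y=4a^2b^2$. We have $a^2+b^2=\lambda_1+\lambda_2$, $2p=\lambda_3+\lambda_4$, and
\[
(a^2-b^2)^2=(\lambda_1+\lambda_2)^2-y,\quad
4s^2=y-4\lambda_1\lambda_2,\quad
4t^2=(\lambda_3-\lambda_4)^2-y.
\]
Hence $\lambda_1,\dots,\lambda_4,y$ are local coordinates on the $\xi$-space wherever $t\ne0$. In these coordinates,
\[
\frac{w_{34}}{w_{12}}=\frac{(\lambda_1-\lambda_2)^2}{(\lambda_3-\lambda_4)^2}\cdot
\frac{y\,\bigl((\lambda_3-\lambda_4)^2-y\bigr)}{\bigl((\lambda_1+\lambda_2)^2-y\bigr)\,(y-4\lambda_1\lambda_2)} .
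\]
For fixed eigenvalues this is a nonzero rational function of $y$ that vanishes at $y=0$, so it is not constant. Thus the Jacobian $J_1(\xi)$ of the first five functions with respect to $\xi$, taken at $\eta=0$, is nonzero for a dense set of $\xi$.

\smallskip\noindent\emph{The last four functions.}
These are squared moduli of analytic functions that vanish at $\eta=0$, so their expansions in $\eta$ begin with quadratic forms. Let $J_2(\xi,\eta)$ be the Jacobian of these four forms with respect to $\eta$. We evaluate it at $t=0$.

Put $g_3=(bu,-a\bar u)$ and $g_4=(bv,-a\bar v)$. To first order in $\eta$, the $j$th eigenvector of $\sigma$, for $j=3,4$, is $e_j+(\lambda_j-Y)^{-1}g_j$. The eigenvectors of $Y$ are $f_1=(\cos\theta,\sin\theta)$ and $f_2=(-\sin\theta,\cos\theta)$, where $\sin2\theta\ne0$ because $s\ne0$. Subtracting a scalar matrix from $W$ does not change its off-diagonal entries in an orthonormal basis. So, with $W_0=\diag(a^2,b^2)$ and $i=1,2$,
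\begin{align*}
w_{i3}&=\bigl|\langle f_i,(W_0-ab)(\lambda_3-Y)^{-1}g_3\rangle\bigr|^2+O(|\eta|^3),\\
w_{i4}&=\bigl|\langle f_i,(W_0+ab)(\lambda_4-Y)^{-1}g_4\rangle\bigr|^2+O(|\eta|^3).
\end{align*}
As $p\to\infty$ we have $p(\lambda_j-Y)^{-1}\to I$. Moreover,
\[
(W_0-ab)g_3=ab(a-b)\,(u,\bar u),\qquad (W_0+ab)g_4=ab(a+b)\,(v,-\bar v).
\]
After multiplication by $p^2$, the four quadratic forms therefore converge to nonzero constant multiples of
\[
|u|^2\pm\sin2\theta\,\mathrm{Re}(u^2),\qquad |v|^2\mp\sin2\theta\,\mathrm{Re}(v^2).
\]
These have nonzero Jacobian whenever the real and imaginary parts of $u$ and $v$ are all nonzero. Fix such an $\eta$. Then $J_2(\xi,\eta)\ne0$ for $t=0$ and large $p$, and after a small change of $\xi$ we also have $J_1(\xi)\ne0$.

\smallskip\noindent\emph{The full Jacobian.}
At $(\xi,\tau\eta)$, the derivatives of the last four functions are $O(\tau^2)$ with respect to $\xi$ and $O(\tau)$ with respect to the remaining parameters. The $9\times9$ Jacobian there is thus
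\[
\tau^4J_1(\xi)J_2(\xi,\eta)+O(\tau^5),
\]
which is nonzero for small $\tau\ne0$. This proves (a).
\end{proof}

\end{document}
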